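\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1:}}

\title{Large Data Solutions for Isentropic Flow on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the isentropic gas equations with $1<\gamma<3$, coupled at a junction by the artificial density condition of Holle, Herty and Westdickenberg, have a global entropy solution for all bounded initial data. Vacuum, supersonic flow and infinite total variation are allowed. The coupling condition holds in its original Riemann problem form for the strong traces of the solution, and it is preserved under limits. Existence was previously known for data of small total variation near a subsonic stationary state. The proof rests on a strong trace theorem which includes vacuum and on a relative energy inequality at the junction. The latter also gives weak--strong uniqueness.
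\end{abstract}

\maketitle

\section{Introduction}
We study gas flow in $d$ pipelines with cross-sections $A_k>0$ which meet at a junction $x=0$. In the $k$-th pipeline, the density and momentum $U_k=(\rho_k,m_k)$, $m_k=\rho_ku_k$, solve
\begin{equation}\label{eq:euler}
\begin{cases}
\partial_t\rho+\partial_xm=0,\\
\partial_tm+\partial_x(\rho u^2+p(\rho))=0,
\end{cases}\qquad t>0,\ x>0,
\end{equation}
where $p(\rho)=\kappa\rho^\gamma$, $\kappa>0$ and $1<\gamma<3$. Holle, Herty and Westdickenberg \cite{HHW} proposed to couple the pipelines through a fictitious gas at rest. Every pipeline sees the same boundary datum $(\rho_*(t),0)$, and the \emph{artificial density} $\rho_*(t)$ adjusts itself so that no mass is lost. The boundary datum is imposed in the sense of Dubois and LeFloch \cite{DL}: the trace has to lie in $\V(\rho_*(t))$. Here $\V(r)$ is the set of values at $x=0+$ of the Lax solutions to Riemann problems with left state $(r,0)$.

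\subsection{Previous results}
For a survey of flows on networks see \cite{BCGHP}. In \cite{HHW} the Riemann problem at the junction is solved for all states. The Cauchy problem is solved there by means of \cite{CHS}, for data of small total variation close to a subsonic stationary solution. Whether the coupling condition can be realized for large data is left open in \cite[Section 5]{HHW}.

For large data, compensated compactness \cite{LPS} gives convergence of approximate solutions inside the pipelines. Holle \cite{Ho} obtained in this way entropy solutions on networks whose weak flux traces inherit conservation of mass and entropy flux inequalities from a kinetic model. This does not produce an artificial density. For a single pipeline with given boundary data, large solutions are constructed in \cite{BB,KSX} under the entropy formulation of the boundary condition, which is in general weaker than the Riemann formulation.

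The Riemann formulation needs strong traces. These were obtained by a blow-up method for scalar laws by Vasseur \cite{Va01} and for $\gamma=3$ by Golding \cite{Go}. Recently Talamini \cite{Ta26}, building on \cite{AMT}, proved their existence for strictly hyperbolic, genuinely nonlinear $2\times2$ systems. For continuity in time see \cite{Va99,Ta25}. The result of \cite{Ta26} excludes vacuum and uses entropies which do not vanish there. Large solutions of \eqref{eq:euler} are not known to stay away from vacuum.

\subsection{Solutions for large data}
Let $\theta=(\gamma-1)/2$, let $c=\sqrt{p'(\rho)}$ be the sound speed, and set
\[
D_M=\{0\}\cup\{U:\rho>0,\ |u|+c/\theta\le M\},\qquad D=\bigcup_{M>0}D_M.
\]
Data with bounded density and velocity take values in some $D_M$. We show in Theorem \ref{thm:trace} that every entropy solution $U$ with values in $D_M$ belongs to $C([0,\infty),L^1_\loc)$ and has a strong trace $\bar U(t)$ at $x=0$. So the definition of \cite{HHW} makes sense for such solutions, once we drop its integrability requirement at $x=\infty$.

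\begin{definition}\label{def:CP}
Entropy solutions $U_1,\dots,U_d\colon(0,\infty)^2\to D_M$ of \eqref{eq:euler} solve the generalized Cauchy problem with data $\hat U_1,\dots,\hat U_d$ if:
\begin{itemize}
\item[CP0:] $U_k(0,\cdot)=\hat U_k$ for all $k$.
\item[CP1:] For a.e.\ $t>0$ there is $\rho_*(t)\ge0$ with $\bar U_k(t)\in\V(\rho_*(t))$ for all $k$.
\item[CP2:] $\sum_kA_k\bar m_k(t)=0$ for a.e.\ $t>0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $1<\gamma<3$, $d\ge1$, $A_k>0$ and $M>0$.
\begin{enumerate}
\item[(i)] For all measurable data $\hat U_k\colon(0,\infty)\to D_M$, the generalized Cauchy problem has a global solution with values in $D_M$.
\item[(ii)] Every sequence of solutions with values in $D_M$ has a subsequence which converges a.e.\ to a solution. Along it, the initial data and the pressures $p(\rho_*)$ converge weakly-$*$ to those of the limit.
\end{enumerate}
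\end{theorem}

The main difficulty is that boundary values and artificial densities may oscillate even though the solutions converge strongly. We overcome it by showing that the junction dissipates \emph{relative} energy, which allows a monotonicity argument in the spirit of Minty. One case needs more work: if gas arrives at supersonic speed, a shock may move back and forth in a thin layer in front of the junction. We follow this shock and prove a sharp lower bound for its dissipation. We do not prove uniqueness for large data, except in the weak--strong form of Corollary \ref{cor:ws}.

\subsection{Organization of the paper}
Section \ref{sec:basic} fixes the notation and describes $\V(r)$. Strong traces are constructed in Section \ref{sec:trace}, and the relative energy inequality is proven in Section \ref{sec:rel}. Boundary layers are studied in Section \ref{sec:layer}. The proof of Theorem \ref{thm:main} and its corollaries follow in Section \ref{sec:cauchy}. Section \ref{sec:concl} lists what remains open.

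\section{The isentropic gas equations and basic definitions}\label{sec:basic}
\subsection{Entropies and compactness}
We write $P=\rho u^2+p$ and $F=(m,P)$. The characteristic speeds are $\lambda_{1,2}=u\mp c$ and the Riemann invariants are $\omega_{1,2}=u\mp c/\theta$. The set $D_M$ is compact, convex and invariant for Riemann problems, and wave speeds in it are bounded by $M$. With $\lambda=(1-\theta)/(2\theta)>0$ let
\[
\chi_\xi(U)=c_0(\omega_2-\xi)_+^\lambda(\xi-\omega_1)_+^\lambda,\qquad
\sigma_\xi(U)=(1-\theta)u+\theta\xi,
\]
where $c_0$ is such that $\int\chi_\xi\dd\xi=\rho$. Both $\chi_\xi$ and $\sigma_\xi\chi_\xi$ vanish at vacuum and are continuous on $\R\times D_M$. The weak entropy pairs are
\[
\eta_S=\int S(\xi)\chi_\xi\dd\xi,\qquad G_S=\int S(\xi)\sigma_\xi\chi_\xi\dd\xi .
\]
For convex $S\in C^2$, the function $\eta_S$ is convex and Lipschitz on $D_M$, see \cite{LPT} and \cite[Section 2]{HHW}. An \emph{entropy solution} is a function $U$ with values in some $D_M$ such that
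\[
\mu_S:=-\partial_t\eta_S(U)-\partial_xG_S(U)\ge0\quad\text{for all convex }S\in C^2.
\]
Affine $S$ give \eqref{eq:euler}. The choice $S=\xi^2/2$ gives the energy pair
\[
\eta=\tfrac12\rho u^2+e(\rho),\quad G=m\big(\tfrac12u^2+i(\rho)\big),\qquad e=\frac p{\gamma-1},\quad i=e'=\frac{c^2}{\gamma-1}.
\]
Note that $\mathrm di=\mathrm dp/\rho$, so $i$ is a concave function of $p$, and that
\begin{equation}\label{eq:dG}
\mathrm dG=\big(i(\rho)-\tfrac12u^2\big)\dd m+u\dd P .
\end{equation}
For a state $V$ with density $\rho_V>0$ and velocity $v$, we use the relative quantities
\begin{align*}
\eta_S(U|V)&=\eta_S(U)-\eta_S(V)-\eta_S'(V)(U-V),\\
G_S(U|V)&=G_S(U)-G_S(V)-\eta_S'(V)(F(U)-F(V)).
\end{align*}
With $e(\rho|\rho_V)=\rho(i(\rho)-i(\rho_V))-p(\rho)+p(\rho_V)\ge0$, those of the energy are
\begin{equation}\label{eq:rel}
\begin{aligned}
\eta(U|V)&=\tfrac12\rho(u-v)^2+e(\rho|\rho_V),\\
G(U|V)&=\tfrac12m(u-v)^2+m(i(\rho)-i(\rho_V))-v(p(\rho)-p(\rho_V)).
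\end{aligned}
\end{equation}
We use the theorem of Lions, Perthame and Souganidis together with Murat's lemma in the following form.

\begin{proposition}[\cite{LPS,Mu}]\label{prop:LPS}
Let $U^n$ take values in $D_M$. Assume that for every $S\in C^2$ the sequence $\partial_t\eta_S(U^n)+\partial_xG_S(U^n)$ is the sum of a locally bounded sequence of measures and a null sequence in $W^{-1,q}_\loc$, for some $q>1$. Then a subsequence of $U^n$ converges a.e. This applies in particular to entropy solutions.
\end{proposition}

\subsection{The boundary Riemann set}
Let
\[
\K=\{\rho>0,\ |u|\le c\},\qquad \I=\{\rho>0,\ u<-c\}.
\]
Thus $\I$ describes supersonic flow towards the junction. Every $U\in\K$ lies on the 1-wave curve of exactly one state $(r,0)$. We write $r=R(U)$ and $R(0)=0$. Explicitly,
\begin{equation}\label{eq:R}
\begin{aligned}
c(r)&=c+\theta u&&\text{if }u\ge0,\\
u^2&=(p(\rho)-p(r))(1/r-1/\rho),\quad r<\rho,&&\text{if }u<0.
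\end{aligned}
\end{equation}
For any pair $(r,U)$ we abbreviate
\[
K=\rho/r,\qquad J=i(r)-i(\rho),\qquad y=p(r).
\]
If $r=R(U)$, then $K$ is a strictly decreasing function of $u/c$, and $J=cu+\theta u^2/2$ for $u\ge0$. For $u<0$ we need the following estimates.

\begin{lemma}\label{lem:shock}
Let $U\in\K$, $u<0$ and $r=R(U)$.
\begin{enumerate}
\item[(i)] For fixed $r$, $m$ is strictly decreasing in $\rho$, $P$ is convex in $m$, and $\mathrm dP/\mathrm dm<u$.
\item[(ii)] $u^2/|J|=(K-1)\phi(K)$, where $\phi$ is decreasing and $(K-1)\phi$ is increasing.
\item[(iii)] $\frac9{10}c|u|-\frac12u^2\le|J|\le c|u|$.
\item[(iv)] For fixed $m$ we have $\mathrm dy/\mathrm d\rho>0$ and $P_y:=\mathrm dP/\mathrm dy\le K+\frac7{11}(K-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The shock speed is $\sigma=m/(\rho-r)<u$. The quantity $Q=P-p(r)=\sigma m=\rho(p(\rho)-p(r))/r$ is convex and increasing in $\rho$. Hence $|m|=\sqrt{Q(\rho-r)}$ is concave and increasing in $Q$. So $Q$ is convex in $|m|$ and $\mathrm dQ/\mathrm d|m|\ge|\sigma|$. This is (i).

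For the rest we scale so that $\rho=c=1$, and we put $r=1-a$. Then
\[
|J|=\int_r^1z^{\gamma-2}\dd z,\qquad u^2=\int_r^1z^{\gamma-1}\dd z\int_r^1z^{-2}\dd z .
\]
So $\phi$ and $K\phi$ are the means of $z$ with weight $z^{\gamma-2}$ over $[1/K,1]$ and $[1,K]$. This gives (ii). The Cauchy--Schwarz inequality gives $|J|\le|u|$. Comparison with $\gamma=3$ and $\gamma=1$ yields
\[
|J|\ge\frac{1-r^2}2,\qquad \phi\le\frac{2(1+r+r^2)}{3(1+r)},\qquad a^2+\frac{a^4}{3r}\le u^2\le\frac{a^2}r .
\]
In particular $a\le4/5$, because $u^2\le1$. Moreover $J^2/u^2=r|J|/(a\phi)\ge\frac34r(1+\frac r3)$, so that
\[
\Big(\frac{|J|}{|u|}+\frac{|u|}2\Big)^2\ge\frac34+\frac r4+\frac{a^4}{12r}\ge\frac{13}{16}>\Big(\frac9{10}\Big)^2 .
\]
For the middle inequality, distinguish $r\ge1/4$ and $r\le1/4$. This proves (iii).

For fixed $m$, differentiate $P=m^2/\rho+p(\rho)$ and $P=y+m^2/(\rho-r)$. This gives $\mathrm dP=(1-u^2)\dd\rho$ and $(1-u^2+\sigma^2)\dd\rho=(1+\sigma^2r^{1-\gamma})\dd y$. Therefore
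\[
P_y=\frac{\sigma^{-2}+r^{1-\gamma}}{\sigma^{-2}+(1-u^2)^{-1}}\le\frac{\sigma^{-2}+r^{-2}}{\sigma^{-2}+(1-a^2)^{-1}} .
\]
The right side is at most $(1+\frac7{11}a)/r$ if and only if $(1-a^2)\sigma^{-2}\ge\frac29$. Now $\sigma^{-2}=a^2/u^2\ge\max(1-a,a^2)$. We have $(1-a^2)(1-a)\ge0.256$ for $a\le\frac35$, and $(1-a^2)a^2\ge0.2304$ for $\frac35\le a\le\frac45$. Both bounds exceed $\frac29$.
\end{proof}

For fixed $m<0$, the function $\rho\mapsto P$ is strictly convex, with its minimum at $u=-c$. So every $U$ with $\rho>0$ and $u\le-c$ has a unique \emph{conjugate state} $U^\flat\in\K$ with $F(U^\flat)=F(U)$. For $U\in\I$, the pair $(U^\flat,U)$ is a standing 2-shock and $G(U^\flat)>G(U)$. We set $\V_0(r)=\V(r)\cap\K$.

\begin{lemma}\label{lem:V}
We have
\[
\V(r)=\{U\in\K\cup\{0\}:R(U)=r\}\cup\{U:\rho>0,\ u\le-c,\ R(U^\flat)\ge r\}.
\]
The set $\mathcal G_M=\{(r,U):U\in\V(r)\cap D_M\}$ is compact. For $r>0$, the curve $\V_0(r)$ is parametrized by $m\in(-\infty,m_{\max}]$, where $m_{\max}>0$, and on it $P=\Pi_r(m)$ with $\Pi_r$ convex. A state $U\in\I$ belongs to $\V(r)$ if and only if $P\ge\Pi_r(m)$.
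\end{lemma}

\begin{proof}
A state $U$ lies in $\V(r)$ if and only if no wave of the Riemann problem with data $(r,0)$ and $U$ has positive speed. For $r=0$ there is only a 2-rarefaction, and the formula follows. Let $r>0$. Vacuum is excluded since $\omega_2(r,0)>0$. If $\lambda_2(U)>0$, the condition means that there is no 2-wave and that $\lambda_1(U)\le0$. If $\lambda_2(U)\le0$, it means that the intermediate density is at most that of $U^\flat$. The intermediate density is strictly increasing in $r$ \cite[Section 4]{HHW}, so this is equivalent to $r\le R(U^\flat)$.

Compactness follows from the continuity of $R$ and of $U\mapsto U^\flat$, up to vacuum. The curve $\V_0(r)$ consists of a rarefaction arc, a shock arc and a part of the sonic line $u=-c$. On the first, $\mathrm dP/\mathrm dm=\lambda_1$ increases with $m$. On the second we use Lemma \ref{lem:shock}(i). On the third, $P$ is a multiple of $|m|^{\gamma/(1+\theta)}$. The first two arcs are tangent at $m=0$. The last two are tangent as well, since sonic states minimize $P$ for given $m$. So $\Pi_r$ is convex. The last claim follows from Lemma \ref{lem:shock}(iv).
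\end{proof}

\section{Strong traces}\label{sec:trace}
As in \cite{Va01,Ta26}, a blow-up reduces the existence of traces to a Liouville theorem in a half-plane. As in \cite{Ta26}, characteristics are level curves of Lipschitz potentials. The entropies supported in $\{\omega_2\le\xi\}$ which are used in \cite{AMT,Ta26} are not available near vacuum. Steps 3 to 5 below replace them.

\subsection{A Liouville theorem with vacuum}
Let $H$ be the half-plane $\{x>0\}$ or $\{t>0\}$ of the $(t,x)$-plane. We parametrize its boundary by $b(\tau)=(-\tau,0)$ or $b(\tau)=(0,\tau)$, respectively.

\begin{proposition}\label{prop:liouville}
Let $U\colon H\to D_M$ be measurable and $g\in C_c(\R)$. Assume that
\begin{equation}\label{eq:kin}
\iint_H\chi_\xi(U)\big(\partial_t\varphi+\sigma_\xi(U)\partial_x\varphi\big)\dd x\dd t+g(\xi)\int\varphi(b(\tau))\dd\tau=0
\end{equation}
for all $\xi\in\R$ and $\varphi\in C_c^\infty(\R^2)$. Then $U$ is constant. Hence $g(\xi)=\sigma_\xi\chi_\xi(U)$ or $g(\xi)=\chi_\xi(U)$, respectively, and the support of $g$ determines $U$.
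\end{proposition}

\begin{proof}
By \eqref{eq:kin} there are Lipschitz functions $\psi_\xi$ on $\bar H$ with
\[
\partial_x\psi_\xi=\chi_\xi(U),\qquad\partial_t\psi_\xi=-\sigma_\xi\chi_\xi(U),\qquad\psi_\xi(b(\tau))=g(\xi)\tau .
\]
They are non-decreasing in both directions $(\pm1,M)$. At a Lebesgue point of $U$, all of them are differentiable with the stated gradients.

\step1 We reduce to the case that $g$ is positive somewhere. If $H=\{t>0\}$, then $g\ge0$, and $g(\xi)=0$ implies $\psi_\xi=0$ by monotonicity. Let $H=\{x>0\}$. If $g=0$, the bounded function $t\mapsto\int_0^x(x-x')\rho(t,x')\dd x'$ on $\R$ has second derivative $P(t,x)\ge0$. So $P=0$ and $U=0$. If $g\ne0$, we use if necessary the symmetry $(\rho,m)(t,x)\mapsto(\rho,-m)(-t,x)$, which turns $g(\xi)$ into $-g(-\xi)$. Set $W=\sup\{\xi:g(\xi)>0\}$.

\step2 Let $g(a)>0$. From the time of $b(\tau)$ on, the set $\{x:\psi_a(t,x)=g(a)\tau\}$ is a compact interval $[X_a^-(t,\tau),X_a^+(t,\tau)]$. By the monotonicity of $\psi_a$, both curves $X_a^\pm(\cdot,\tau)$ start at $b(\tau)$ and are $M$-Lipschitz. They are the limits of $X_a^-(\cdot,\tau')$ as $\tau'\to\tau\pm$.

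The map $\tau\mapsto X_a^-(t,\tau)$ pushes $g(a)\dd\tau$ forward to $\partial_x\psi_a\dd x$. By Fubini's theorem, for a.e.\ $\tau$ the curve $X=X_a^-(\cdot,\tau)$ runs at a.e.\ time through a Lebesgue point with $\chi_a>0$. We call such curves regular. Differentiating along them gives
\begin{equation}\label{eq:reg}
\dot X=\sigma_a(U),\qquad\frac{\mathrm d}{\mathrm dt}\psi_\xi(t,X(t))=\theta(a-\xi)\chi_\xi(U)\quad\text{for all }\xi.
\end{equation}
By approximation we obtain, for every $\tau$,
\begin{equation}\label{eq:order}
\psi_\xi(t,X_a^\pm(t,\tau))\le g(\xi)\tau\quad\text{for }\xi\ge a.
\end{equation}
Let $\xi>W$, so that $g(\xi)\le0$. If $H=\{x>0\}$, then $\tau\ge-t$, and the right side of \eqref{eq:order} is at most $\psi_\xi(t,0)$. Letting $\tau\to\infty$ shows that $\chi_\xi(U)=0$. For $H=\{t>0\}$ we saw this in Step 1. Thus $\omega_2\le W$ at all Lebesgue points with $\rho>0$.

\step3 Fix $a_n\uparrow W$ with $g(a_n)>0$. By a \emph{limit curve} we mean a locally uniform limit $Y$ of curves $X^\pm_{a_n}(\cdot,\tau_n)$, along a subsequence for which $\tau_n$ converges. It is also a limit of regular curves, and on these $a_n<\omega_2\le W$. Let $\pi_t$ be a Young measure of the values $\ell=W-\omega_1\in[0,2M]$ along them. Passing to the limit in \eqref{eq:reg} gives, for every $\epsilon>0$,
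\begin{equation}\label{eq:lim}
\dot Y=W-\frac{1-\theta}2\langle\pi_t,\ell\rangle,\qquad
\frac{\mathrm d}{\mathrm dt}\psi_{W-\epsilon}(t,Y(t))=c_0\theta\epsilon^{\lambda+1}\langle\pi_t,(\ell-\epsilon)_+^\lambda\rangle .
\end{equation}

\step4 Every point $(t_0,x_0)\in H$ lies on a limit curve. To see this, put $\tau_n=\psi_{a_n}(t_0,x_0)/g(a_n)$. By \eqref{eq:order} with $a=a_1$ we have $\tau_n\le\tau_1$. The $\tau_n$ are bounded below because $(t_0,x_0)$ lies in the forward cone of slope $M$ from $b(\tau_n)$. So along a subsequence, $X^\pm_{a_n}(\cdot,\tau_n)$ converge to limit curves $Y^-\le Y^+$. These start at the same point, and $Y^-(t_0)\le x_0\le Y^+(t_0)$.

Suppose that $Y^-(t_0)<Y^+(t_0)$, and let $t_1<t_0$ be the last earlier time at which the curves meet. Fix $t\in(t_1,t_0)$. For large $n$, the midpoints between $Y^-$ and $Y^+$ at the times $t$ and $t_0$ lie in $\{\psi_{a_n}=g(a_n)\tau_n\}$. Hence
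\[
\psi_{a_n}(t_0,Y^-(t_0))\le\psi_{a_n}(t,Y^+(t)).
\]
Subtract the common value at time $t_1$ and use \eqref{eq:lim} with $\epsilon=W-a_n$. After division by $c_0\theta\epsilon^{\lambda+1}$, the limit $n\to\infty$ gives
\[
\int_{t_1}^{t_0}\langle\pi^-_s,\ell^\lambda\rangle\dd s\le(2M)^\lambda(t-t_1).
\]
Letting $t\downarrow t_1$, we find $\pi^-_s=\delta_0$. Thus $\dot Y^-=W\ge\dot Y^+$ on $(t_1,t_0)$, a contradiction.

\step5 Let $(t_0,x_0)$ be a Lebesgue point with value $U_0\ne0$, and let $Y$ be a limit curve through it. Average \eqref{eq:lim} over $(t_0,t_0+h)$ and let $h\to0$ along a suitable sequence. We get a number $\beta$ and a probability measure $\pi$ such that
\[
(\beta-\sigma_{W-\epsilon}(U_0))\chi_{W-\epsilon}(U_0)=c_0\theta\epsilon^{\lambda+1}\langle\pi,(\ell-\epsilon)^\lambda_+\rangle\quad\text{for all }\epsilon>0 .
\]
If $\omega_2(U_0)<W$, the left side vanishes for small $\epsilon$. Then $\pi=\delta_0$, and the left side vanishes for all $\epsilon$. This is impossible, because $\sigma_\xi$ is strictly increasing in $\xi$. So $\omega_2=W$ a.e.\ on $\{\rho>0\}$.

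\step6 Set $\omega_1=W$ at vacuum, $f_z=\mathbf 1_{\{\omega_1<z\}}$ and $\beta_z=\frac{1-\theta}2W+\frac{1+\theta}2z$. Since $\lambda/(\lambda+1)=(1-\theta)/(1+\theta)$, we have for $\xi<W$
\[
(\chi_\xi,\sigma_\xi\chi_\xi)=c_0\lambda(W-\xi)^\lambda\int_{-\infty}^\xi(\xi-z)^{\lambda-1}(1,\beta_z)f_z\dd z .
\]
Fractional integration is injective. So \eqref{eq:kin} gives $\iint_Hf_z(\partial_t\varphi+\beta_z\partial_x\varphi)=0$ for $z<W$, whenever $\varphi$ has mean zero on $\partial H$. If $\beta_z\ne0$, every function in $C_c^\infty(H)$ with mean zero equals $\partial_t\varphi+\beta_z\partial_x\varphi$ on $H$ for such a $\varphi$. Hence $f_z$ is constant for these $z$, and so is $U$.
\end{proof}

\subsection{Traces on curves and continuity in time}
\begin{theorem}\label{thm:trace}
Let $U\colon(0,\infty)^2\to D_M$ be an entropy solution. Then $U\in C([0,\infty),L^1_\loc)$. Let $X\ge0$ be a Lipschitz function of $t$. For a.e.\ $t_0$ there are a state $U^+(t_0)$ and, if $X(t_0)>0$, a state $U^-(t_0)$ such that, as $\epsilon\to0$,
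\[
U(t_0+\epsilon t,X(t_0)+\epsilon x)\to U^\pm(t_0)\quad\text{in }L^1_\loc(\{\pm(x-\dot X(t_0)t)>0\}).
\]
For $\varphi\in C_c^\infty((0,\infty)\times\R)$ we have
\begin{equation}\label{eq:green}
\begin{aligned}
\int_{x>X}\varphi\dd\mu_S={}&\iint_{x>X}(\eta_S\partial_t\varphi+G_S\partial_x\varphi)\dd x\dd t\\
&+\int\varphi(t,X(t))\,(G_S-\dot X\eta_S)(U^+)\dd t,
\end{aligned}
\end{equation}
and the analogous formula holds on the left of $X$.
\end{theorem}

For $X=0$ we write $\bar U=U^+$.

\begin{proof}
Test the entropy inequality with $\varphi\min(1,(x-X)_+/\epsilon)$. This shows that $\mu_S$ is locally finite up to the curve. It also gives \eqref{eq:green} with $\int S(\xi)g(t,\xi)\dd\xi$ in place of $(G_S-\dot X\eta_S)(U^+)$. Here $g(t,\xi)$ is the mean of $(\sigma_\xi-\dot X(t))\chi_\xi$ under a Young measure of the values of $U$ in the strips $X<x<X+\epsilon$. In particular, $g$ is continuous in $\xi$, uniformly in $t$.

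Let $\mu$ be the energy dissipation in $\{x>X\}$. There $|\mu_S|\le\mu\sup_{[-M,M]}|S''|$. Almost every $t_0$ is a Lebesgue point of $\dot X$ and of all $g(\cdot,\xi)$. It also satisfies $\mu(B_\epsilon(t_0,X(t_0)))=o(\epsilon)$, since $\mu$ does not charge the curve. At such a point the rescaled solutions are precompact by Proposition \ref{prop:LPS}. After a Galilean transformation, every limit satisfies \eqref{eq:kin} with the same function $g(t_0,\cdot+\dot X(t_0))$. By Proposition \ref{prop:liouville}, all limits equal one constant $U^+(t_0)$, and $g(t_0,\xi)=(\sigma_\xi-\dot X(t_0))\chi_\xi(U^+(t_0))$. On the left we apply the reflection $(t,x)\mapsto(-t,-x)$ to the limits.

By \eqref{eq:euler}, $U$ has a weakly-$*$ continuous representative on $[0,\infty)$. Fix $t_0\ge0$. By the entropy inequalities, $\eta_S(U(t))$ has one-sided essential weak-$*$ limits at $t_0$. The same blow-up, now with $H=\{t>0\}$, shows that they equal $\eta_S(U^\pm)$, with functions $U^\pm(x)$ independent of $S$. Affine $S$ give $U^\pm=U(t_0)$. Since $\eta$ is strictly convex, $U(t)\to U(t_0)$ in $L^1_\loc$ as $t\to t_0$ outside a null set. As $t_0$ is arbitrary, continuity follows.
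\end{proof}

\section{Relative energy at the junction}\label{sec:rel}
The following inequality is the key property of the coupling condition. Its right side is linear in the two mass fluxes, with coefficients which depend only on the artificial densities. It therefore cancels when we sum over the pipelines.

\begin{proposition}\label{prop:key}
Let $r\ge0$, $s>0$, $U\in\V(r)$ and $V\in\V_0(s)$. Then
\begin{equation}\label{eq:key}
G(U|V)\le(i(r)-i(s))\,m-\frac{p(r)-p(s)}s\,m_V .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Xi$ be the left side minus the right side. The quantities $K_V,J_V$ refer to $(s,V)$, and $\delta=u-v$. For fixed $(s,V)$, \eqref{eq:dG} gives
\begin{equation}\label{eq:dXi}
\mathrm d\Xi=-\big(J-J_V+\tfrac12(u^2-v^2)\big)\dd m+\delta\dd P-(Ku-K_Vv)\dd y .
\end{equation}
By \eqref{eq:rel} we also have
\[
\Xi=\tfrac12m\delta^2-\rho\delta(J-J_V)+v\big(e(\rho|\rho_V)-N\big),
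\]
where $N=\rho(i(r)-i(s))-K_V(p(r)-p(s))$. As a function of $r$, $N$ is maximal at $r=\rho/K_V$, with value $K_V^{1-\gamma}e(\rho|\rho_V)$. If $v<0$, then $vJ_V>0$, and we obtain
\begin{equation}\label{eq:neg}
\Xi\le\tfrac12m\delta^2-\rho\delta(J-J_V)-vJ_V\frac{e(\rho|\rho_V)}{i(\rho_V)}\qquad(v<0).
\end{equation}
In Steps 1 to 3 we assume that $s=R(V)$, $U\in\K\cup\{0\}$ and $r=R(U)$.

\step1 Expanding $\Xi$ gives
\[
\Xi=-m\big(J-\tfrac{u^2}2\big)-v(P-y)-v(1-K_V)y+m\big(J_V+\tfrac{v^2}2\big)-\tfrac{\gamma-1}\gamma m_VJ_V .
\]
By \eqref{eq:R} and Lemma \ref{lem:shock}(iii), $m(J-u^2/2)\ge\rho cu^2/2$. This settles the case $v=0$. If $v\ne0$, then $v(1-K_V)>0$ and $\Xi<0$ at vacuum. Moreover $|P-y|\le C\rho c|u|$, and $y$ is comparable to $\rho c^2$. Hence $\Xi\to-\infty$ as $\rho\to\infty$. If \eqref{eq:key} fails, then $\Xi$ has a positive maximum at some $U\in\K$. We show that this is impossible.

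\step2 Let $v>0$. If $u<0$, then for fixed $r$ Lemma \ref{lem:shock}(i) gives
\[
\frac{\mathrm d\Xi}{\mathrm dm}=J_V-J+\delta\Big(\frac{\mathrm dP}{\mathrm dm}-\frac{u+v}2\Big)>0 .
\]
So $u\ge0$ at the maximum. In this region $\mathrm dP=\lambda_1\dd m+\rho\lambda_2\dd\omega_2$ and $\mathrm dy=r(c+\theta u)\dd\omega_2$. Hence $\mathrm d\Xi=\Phi\dd m+\Psi\dd y$ with
\[
\Phi=J_V-J+\delta\big(\tfrac\delta2-c\big),\qquad\Psi=\delta K\frac{(1-\theta)u}{c+\theta u}-(K-K_V)v .
\]
If $u=0$, then $\Psi\ne0$, and we can increase $\Xi$ by changing $y$.

If $0<u<c$, then $\Phi=\Psi=0$. For $\delta>0$, the equation $\Psi=0$ gives $u/c<v/c_V$. So $c>c_V$ and $J>J_V$, and then $\Phi<0$. In the same way, $\delta<0$ leads to $\Phi>0$. For $\delta=0$ we get $U=V$ and $\Xi=0$.

If $u=c$, then $K\le K_V$. We have $\Phi\ge0$, because $m$ can be decreased with $r$ fixed. The derivative along the sonic line vanishes, that is, $(1+\theta)m\Phi+\gamma y\Psi=0$. So $\Psi\le0$, which forces $\delta\le0$. Then $c=u\le v\le c_V$ and $J\le J_V$. After division by $(1+\theta)m$, the last equation reads
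\[
(J_V-J)+\tfrac12\delta^2-\theta c\delta+(1+\theta)cv(K_V/K-1)=0 .
\]
All four terms are non-negative, so again $U=V$.

\step3 Let $v<0$. If $u\ge0$, then $J\ge u^2$, and $|J_V|\ge\frac25v^2$ by Lemma \ref{lem:shock}(iii). So \eqref{eq:neg} gives $\Xi\le\rho\delta(\frac12u|v|-\frac12u^2-\frac25v^2)\le0$. Thus $u<0$ at the maximum. Put $\alpha=u/v$ and $z=c/c_V$. By the weighted inequality of arithmetic and geometric means,
\[
\frac{e(\rho|\rho_V)}{\rho\,i(\rho_V)}+1=\frac{z^2+2\theta z^{-1/\theta}}\gamma\ge\Big(\frac1\gamma-\frac13\Big)z^2+\frac{2\theta}\gamma z^{-1/\theta}\ge\frac2{3z}.
\]
Suppose that $\alpha\ge\frac94$. Lemma \ref{lem:shock}(iii) and $|u|\le c$ give
\[
|J|+\tfrac12|u|(|u|-|v|)\ge c|v|\big(\tfrac9{10}\alpha-\tfrac12\big)\ge z|J_V|\big(\tfrac9{10}\alpha-\tfrac12\big).
\]
Inserting this into \eqref{eq:neg}, we find
\[
\frac\Xi{\rho vJ_V}\le\alpha-z(\alpha-1)\big(\tfrac9{10}\alpha-\tfrac12\big)-\frac2{3z}
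\le\alpha-\alpha\sqrt{\tfrac83\big(1-\tfrac1\alpha\big)\big(\tfrac9{10}-\tfrac1{2\alpha}\big)} .
\]
The radicand is at least $244/243$, so $\Xi<0$. Hence $\alpha<\frac94$.

Since $\Xi>0$, \eqref{eq:neg} also gives $(\alpha-1)(J/J_V-1)<0$. By Lemma \ref{lem:shock}(ii),
\[
\frac{(K-1)\phi(K)}{(K_V-1)\phi(K_V)}=\alpha^2\frac{J_V}J .
\]
The monotonicity stated there shows that $K-1>\alpha^2(K_V-1)$ if $\alpha>1$, and that the reverse inequality holds if $\alpha<1$. In both cases
\[
\frac{K-K_V}{\alpha-1}>\frac{\alpha+1}{\alpha^2}(K-1)>\frac{52}{81}(K-1)>P_y-K,
\]
by Lemma \ref{lem:shock}(iv). For fixed $m$, \eqref{eq:dXi} reads
\[
\frac{\mathrm d\Xi}{\mathrm dy}=|v|(\alpha-1)\Big(\frac{K-K_V}{\alpha-1}-(P_y-K)\Big).
\]
If $\alpha>1$, we increase $\Xi$ by increasing $y$, which keeps $U$ in $\K$. If $\alpha<1$, then $K<K_V$, so $U$ is subsonic and we may decrease $y$. Both contradict maximality.

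\step4 Let $V\in\V_0(s)$ be arbitrary, and let $U\in\V(r)$ have $\rho>0$ and $u\le-c$. For fixed $m$ and $r$, these states are parametrized by $u\in(-\infty,u_1]$, and $P$ decreases with $u$. By Lemma \ref{lem:V}, the end point satisfies $R(U^\flat)=r$ or is sonic. Since $\mathrm d\Xi=\delta\dd P$, it suffices to consider $u=\min(v,u_1)$. If $u=v$, then $\Xi\le0$ by \eqref{eq:neg}. If $R(U^\flat)=r$, replacing $U$ by $U^\flat$ does not decrease $\Xi$. So it suffices to prove \eqref{eq:key} in the two cases
\begin{equation}\label{eq:cases}
U\in\K\cup\{0\},\ r=R(U)\qquad\text{or}\qquad u=-c<v,\ r<R(U).
\end{equation}
Let $s=R(V)$. In the second case $K\ge K_V$. By \eqref{eq:dXi}, $\Xi$ then increases with $r$ up to $r=R(U)$, which is the first case. This proves \eqref{eq:key} for all $U\in\V(r)$ if $s=R(V)$.

\step5 It remains to treat $v=-c_V$ and $s<s_0:=R(V)$, with $U$ as in \eqref{eq:cases}. Scale so that $\rho_V=c_V=1$. Put $\alpha=-u$, $j=-m=\alpha\rho$ and $f(z)=j(i(z)-i(1))-p(z)+p(1)$. Then
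\[
\Xi=s^{\gamma-1}f(r/s)-f(\rho)-\tfrac12j(\alpha-1)^2,\qquad
\partial_s\Xi=\frac{p(s)}{s^2}\Big(\frac{r^\gamma}{s^\gamma}-1-\gamma(j-1)\Big).
\]
If $1+\gamma(j-1)\le(r/s_0)^\gamma$, then $\Xi$ is non-decreasing in $s\le s_0$, and Step 4 applies. Otherwise define $n>r/s_0$ by $n^\gamma=1+\gamma(j-1)$. Bernoulli's inequality gives $n\le j$, so $f(n)=i(n)(j-n)\ge0$. Maximizing over $s$ yields $s^{\gamma-1}f(r/s)\le s_0^{\gamma-1}f(n)$.

In the first case of \eqref{eq:cases} we have $K\le1/s_0$, so $\rho<n\le\alpha\rho$. Hence $1<\alpha\le c$ in both cases. The function $f$ is concave in $p(z)$, and $p(n)-p(1)=j-1$. Therefore
\begin{gather*}
f(n)-f(\rho)\le(\alpha-1)(p(n)-p(\rho))\le\rho(\alpha-1)^2,\\
f(\rho)=e(\rho|1)+\rho(\alpha-1)\frac{c^2-1}{2\theta}\ge\frac{\rho(\alpha-1)^2}\theta .
\end{gather*}
Lemma \ref{lem:shock}(iii) for $V$ gives $1-s_0^{\gamma-1}\ge\frac45\theta$. Altogether $\Xi\le(1-\frac45-\frac12)\rho(\alpha-1)^2<0$.
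\end{proof}

The next lemma shows that the relative energy flux detects states outside $\V(s)$.

\begin{lemma}\label{lem:max}
Let $s>0$ and $U\in D\setminus(\I\cup\V(s))$. Then $G(U|V)>0$ for some $V\in\V_0(s)$.
\end{lemma}

\begin{proof}
If $m<0$, choose $V$ with $m_V=m$. For fixed $m$, both $u$ and $P$ increase with $\rho$ in $\K$. So \eqref{eq:dG} gives
\begin{equation}\label{eq:samem}
G(U|V)=\int_V^U(u-v)\dd P>0\qquad(U\ne V\text{ in }\K,\ m=m_V<0).
\end{equation}
If $m=0$, then $\rho\ne s$ and $G(U|V)=v(p(\rho_V)-p(\rho))$. We take $V$ close to $(s,0)$ with the suitable sign of $v$.

Let $m>0$. If some $V\in\V_0(s)$ has $v=u$, then $G(U|V)=u\,e(\rho|\rho_V)>0$. Otherwise let $V$ be the end point of $\V_0(s)$, scaled so that $\rho_V=v=c_V=1$. Then $u>1$ and
\[
G(U|V)=e(\rho|1)+\rho(u-1)\big(\tfrac12u(u-1)+i(\rho)-i(1)\big).
\]
This is positive for $\rho\ge1$. For $\rho<1$ it exceeds
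\[
e(\rho|1)-\tfrac\rho2(i(1)-i(\rho))^2=\rho\int_\rho^1\frac{p(1)-p(z)-zp'(z)(i(1)-i(z))}{z^2}\dd z .
\]
The integrand is non-negative, since $p'(z)\le1$ and $z(i(1)-i(z))\le p(1)-p(z)$.
\end{proof}

\section{Boundary layers}\label{sec:layer}
In this section we consider a single pipeline. Oscillating boundary values $(r,U)$ are described by a probability measure, and the trace of the limit solution by a state $\bar U$.

\begin{definition}\label{def:layer}
A probability measure $\nu$ on $\mathcal G_M$ is a layer for $\bar U\in D$ if:
\begin{itemize}
\item[L1:] $\langle\nu,F\rangle=F(\bar U)$ and $\langle\nu,G\rangle\ge G(\bar U)$.
\item[L2:] If $\bar U\in\I$, then $\langle\nu,G\rangle-G(\bar U)\ge\nu(\{U\ne\bar U\})\big(G(\bar U^\flat)-G(\bar U)\big)$.
\end{itemize}
\end{definition}

Condition L2 says that, while the boundary value differs from $\bar U$, the layer dissipates on average at least as much energy as the standing shock.

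\subsection{A monotonicity property of layers}
\begin{proposition}\label{prop:passive}
Let $\nu$ be a layer for $\bar U$, and define $s\ge0$ by $p(s)=\langle\nu,p(r)\rangle$. Then
\begin{equation}\label{eq:passive}
\langle\nu,i(r)m\rangle\ge i(s)\bar m,
\end{equation}
and equality implies $\bar U\in\V(s)$. If $r=s$ holds $\nu$-a.e., then L1 alone implies $\bar U\in\V(s)$.
\end{proposition}

\begin{proof}
\textit{Step 1:} Let $\bar U\notin\I$. If $s>0$, we integrate \eqref{eq:key}. The last term drops out by the choice of $s$, and L1 gives
\[
G(\bar U|V)\le\langle\nu,G(\cdot|V)\rangle\le\langle\nu,i(r)m\rangle-i(s)\bar m\quad\text{for all }V\in\V_0(s).
\]
If $\bar U\in\V(s)$, we take $V=\bar U$. Otherwise Lemma \ref{lem:max} gives strict inequality in \eqref{eq:passive}.

If $s=0$, both sides of \eqref{eq:passive} vanish, and $U\in\V(0)$ holds $\nu$-a.e. If $\bar m=0$, then $U=0$ holds $\nu$-a.e., so $\bar U=0$. If $\bar m<0$, let $V$ be the sonic state with $m_V=\bar m$. It lies in $\V_0(s')$ for all small $s'$. Letting $s'\to0$ in \eqref{eq:key} gives $G(\cdot|V)\le0$ on $\V(0)$. So $G(\bar U|V)\le0$, and $\bar U=V\in\V(0)$ by \eqref{eq:samem}.

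\step2 Let $\bar U\in\I$ and $\vartheta=\nu(\{U\ne\bar U\})$. If $\vartheta>0$, let $\nu'$ be $\nu$ conditioned on $\{U\ne\bar U\}$, and let $p(s')=\langle\nu',p(r)\rangle$. By L1 and L2, $\nu'$ is a layer for $\bar U^\flat$. Step 1, the concavity of $i$ in $p$, and $\bar m<0$ give
\[
\langle\nu,i(r)m\rangle\ge\bar m\Big(\vartheta\,i(s')+\int_{\{U=\bar U\}}i(r)\dd\nu\Big)\ge\bar m\,i(s).
\]
For $\vartheta=0$ the term with $s'$ is absent. If equality holds and $\vartheta>0$, Step 1 gives $\bar U^\flat\in\V(s')$, that is, $s'=R(\bar U^\flat)$. On $\{U=\bar U\}$ we have $r\le R(\bar U^\flat)$. Hence $s\le R(\bar U^\flat)$, which means $\bar U\in\V(s)$.

\step3 Let $r=s$ hold $\nu$-a.e. For $\bar U\notin\I$, Step 1 applies. For $\bar U\in\I$ and $s=0$ there is nothing to prove. For $\bar U\in\I$ and $s>0$, Lemma \ref{lem:V} and Jensen's inequality give $\bar P\ge\Pi_s(\bar m)$, so $\bar U\in\V(s)$.
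\end{proof}

\subsection{Dissipation in supersonic layers}
To verify L2, we follow the shock in the layer by a Lipschitz curve. This idea comes from the theory of $L^2$ stability with shifts \cite{DiP,LV,KV}; see \cite{KMOV} for boundary value problems. That theory assumes a stronger trace property than Theorem \ref{thm:trace} provides. We avoid it by moving the curve with a second entropy, which travels faster than the energy.

\begin{lemma}\label{lem:fast}
Let $\bar\rho>0$, and let $(\eta_3,G_3)$ be the entropy pair of $S=(\xi-\bar u)^3/6$. Then for all $U\in D\setminus\{\bar U\}$,
\[
\mathcal Q(U):=G_3(U|\bar U)\,\eta(U|\bar U)-G(U|\bar U)\,\eta_3(U|\bar U)>0 .
\]
\end{lemma}

\begin{proof}
By Galilean invariance let $\bar u=0$. We regard $w=e/\rho$, $A=e(\rho|\bar\rho)/\rho$ and $\Omega=\int_{\bar p}^p(w-\bar w)\dd p$ as functions of $p$. Then
\begin{align*}
\eta(U|\bar U)&=\rho(\tfrac12u^2+A),&G(U|\bar U)&=u\,\eta(U|\bar U)+u(p-\bar p),\\
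\eta_3(U|\bar U)&=\rho u(\tfrac16u^2+w-\bar w),&G_3(U|\bar U)&=u\,\eta_3(U|\bar U)+\tfrac12pu^2+\Omega .
\end{align*}
At vacuum $\mathcal Q=\bar p\,\Omega(0)>0$. For $\rho>0$,
\[
\mathcal Q/\rho=\tilde p\,(u^2/2)^2+B\,u^2/2+A\Omega,
\]
where $\tilde p=(p+2\bar p)/3$ and $B=pA+\Omega-2(p-\bar p)(w-\bar w)$. For $p=\bar p$ this is positive unless $u=0$. For $p\ne\bar p$ it suffices to show that the matrix $\mathcal M$ below is positive definite. Put $n=1+1/\gamma$ and $a=1-\bar p/p$. From $w'=1/(\gamma\rho)$ and $A'=a/(\gamma\rho)$ we compute
\[
\mathcal M=\begin{pmatrix}\tilde pA&B/2\\B/2&\Omega\end{pmatrix},\qquad
\mathcal M''=\frac1{\gamma\rho}\begin{pmatrix}1-na+\frac23na^2&\frac12na-1\\\frac12na-1&1\end{pmatrix}.
\]
The last matrix has determinant $na^2(\frac23-\frac n4)$, which is positive for $a\ne0$. Since $\mathcal M(\bar p)=\mathcal M'(\bar p)=0$, the claim follows.
\end{proof}

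\begin{lemma}\label{lem:shift}
Let $U$ be an entropy solution. Let $(\eta_0,q_0)$ differ by constants from a pair $(\eta_S,G_S)$ with convex $S$, and assume $\eta_0>0$ and $|q_0|\le\Lambda\eta_0$ on $D_M$. Then there is a $\Lambda$-Lipschitz curve $X\colon[0,1]\to[0,\infty)$ with $X(0)=0$ such that
\[
(q_0-\dot X\eta_0)(U^+)\le0\ \text{ a.e.},\qquad(q_0-\dot X\eta_0)(U^-)\ge0\ \text{ a.e.\ on }\{X>0\}.
\]
\end{lemma}

\begin{proof}
Mollify $\eta_0(U)$ and $q_0(U)$ over the squares $(t,t+h)\times(x,x+h)$. This gives smooth functions with $\partial_t\eta^h+\partial_xq^h\le0$. Let $X_h$ solve $\dot X_h=q^h/\eta^h$, $X_h(0)=0$, with reflection at $x=0$. Then $q^h-\dot X_h\eta^h\le0$ along $X_h$, with equality where $X_h>0$. A subsequence of $X_h$ converges uniformly to a curve $X$. For $z>0$ and small $h$, integration between $X_h$ and $X+z$ gives
\[
\int_{t_1}^{t_2}(q^h-\dot X\eta^h)(t,X(t)+z)\dd t\le Cz .
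\]
Average over $z\in(0,\epsilon)$, and let $h\to0$ and then $\epsilon\to0$. This gives the first inequality. Where $X>0$, integration between $X-z$ and $X_h$ gives the second.
\end{proof}

\begin{proposition}\label{prop:layer}
Let $U^n\to U$ a.e.\ be entropy solutions with values in $D_M$. Assume that $(r^n,\bar U^n)(t)\in\mathcal G_M$ generates the Young measure $\nu_t$. Then $\nu_t$ is a layer for $\bar U(t)$, for a.e.\ $t$.
\end{proposition}

\begin{proof}
\textit{Step 1:} Fix a Lebesgue point $t_0$ of $\nu_t$ at which Theorem \ref{thm:trace} applies to $U$ with $X=0$. Write $\nu=\nu_{t_0}$ and $\bar U=\bar U(t_0)$. We rescale around $(t_0,0)$ and pass to a diagonal sequence. So we may assume that $U^n\to\bar U$ in $L^1_\loc$ and that the boundary values generate the constant Young measure $\nu$.

Let $\mu^n$ be the energy dissipation of $U^n$. Let $\varphi=\zeta(t)\varphi_1(x)\ge0$ be a test function with $\zeta\in C_c^\infty(0,1)$ and $\varphi_1(0)=1$. By \eqref{eq:green},
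\begin{equation}\label{eq:budget}
\int\varphi\dd\mu^n\to\big(\langle\nu,G\rangle-G(\bar U)\big)\int\zeta\dd t .
\end{equation}
Together with the same formula for affine $S$, this proves L1. From now on let $\bar U\in\I$.

\step2 Let $V\ne0$ and $\sigma>\lambda_2(V)$. There is exactly one state $U_\sigma\ne V$ which satisfies the Rankine--Hugoniot conditions with $V$ at speed $\sigma$. Indeed, its density is determined by $-[p]/[1/\rho]=\rho_V^2(\sigma-v)^2$, and $p$ is strictly convex in $1/\rho$. The density and velocity of $U_\sigma$ exceed those of $V$ and increase with $\sigma$. The dissipation rate
\[
\mathcal D(\sigma,V)=G(U_\sigma)-G(V)-\sigma(\eta(U_\sigma)-\eta(V))
\]
is continuous and tends to zero as $\sigma\downarrow\lambda_2(V)$. Differentiating the Rankine--Hugoniot conditions gives the classical identity $\partial_\sigma\mathcal D=\eta(V|U_\sigma)$. So $\mathcal D$ is increasing and strictly convex in $\sigma$. Its tangent at $\sigma=0$ for $V=\bar U$ gives
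\begin{equation}\label{eq:tangent}
\mathcal D(\sigma,\bar U)\ge\mathcal D_0(1+\sigma/\beta),\qquad\mathcal D_0=G(\bar U^\flat)-G(\bar U),
\end{equation}
with a number $\beta$ such that $\lambda_2(\bar U)<-\beta<0$.

\step3 Let $(\eta_R,q_R)=(\eta,G)(\cdot|\bar U)$ and $(\eta_1,q_1)=L(\eta_R,q_R)+(\eta_3,G_3)(\cdot|\bar U)$, where $L>2M$. The latter pair comes from a function $S$ which is uniformly convex on $[-M,M]$. At $\bar U$, the function $q_1+\beta\eta_1$ vanishes together with its gradient, and its Hessian $\eta_1''(F'+\beta)$ is negative definite. The same holds for $q_R+\beta\eta_R$. So both functions are non-positive in a neighborhood $\mathcal O$ of $\bar U$, in which we may also assume $\lambda_2<-\beta$. Put $\eta_0=\eta_1+\epsilon$ and $q_0=q_1-\epsilon\beta$. By Lemma \ref{lem:fast}, for small $\epsilon>0$ the continuous function
\[
Z:=\frac{q_0}{\eta_0}\eta_R-q_R=\frac{\mathcal Q-\epsilon(q_R+\beta\eta_R)}{\eta_0}
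\]
is positive on $D_M\setminus\{\bar U\}$. Moreover $q_0\le-\beta\eta_0$ in $\mathcal O$.

Let $X^n$ be the curve of Lemma \ref{lem:shift} for $U^n$, with traces $U^{n,\pm}$, and take $\varphi_1=1$ on $[0,\Lambda]$. Formula \eqref{eq:green} for the relative energy gives
\begin{align*}
\int\zeta Z(U^{n,+})\dd t&\le\int\zeta\,(\dot X^n\eta_R-q_R)(U^{n,+})\dd t\\
&\le\iint_{x>X^n}\big(\eta_R(U^n)\partial_t\varphi+q_R(U^n)\partial_x\varphi\big)\dd x\dd t\to0 .
\end{align*}
Hence $U^{n,+}\to\bar U$ in measure on $(0,1)$. Almost everywhere on $\{X^n=0\}$, the state $U^{n,+}$ is the boundary value of $U^n$. Therefore
\begin{equation}\label{eq:fraction}
\liminf_{n\to\infty}|\{X^n>0\}|\ge\nu(\{U\ne\bar U\}).
\end{equation}

\step4 On $\{X^n>0\}$, the traces satisfy the Rankine--Hugoniot conditions, and the part of $\mu^n$ on the curve has the bounded density
\[
d^n=(G-\dot X^n\eta)(U^{n,-})-(G-\dot X^n\eta)(U^{n,+})\ge0 .
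\]
If $\dot X^n\le-\beta$, then trivially $d^n\ge\mathcal D_0(1+\dot X^n/\beta)$. If $\dot X^n>-\beta$ and $U^{n,+}\in\mathcal O$, then $(q_0-\dot X^n\eta_0)(U^{n,+})<0$. Lemma \ref{lem:shift} then forces $U^{n,-}\ne U^{n,+}$, and so $d^n=\mathcal D(\dot X^n,U^{n,+})$. With Step 3 and \eqref{eq:tangent} we obtain
\[
\int_{\{X^n>0\}}d^n\dd t\ge\mathcal D_0\big(|\{X^n>0\}|+X^n(1)/\beta\big)-o(1).
\]
Since $X^n(1)\ge0$, condition L2 follows from \eqref{eq:fraction} and from \eqref{eq:budget} with $\zeta\uparrow1$.
\end{proof}

\section{The generalized Cauchy problem}\label{sec:cauchy}
\subsection{Stability of the coupling condition}
\begin{proposition}\label{prop:closed}
Let $U^n_1,\dots,U^n_d$ be entropy solutions with values in $D_M$. Let $r^n$ be measurable with $\bar U^n_k(t)\in\V(r^n(t))$ for all $k$ and a.e.\ $t$. Assume that, in the sense of distributions,
\begin{equation}\label{eq:approx}
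\sum_kA_k\bar m_k^n\to0,\qquad i(r^n)\sum_kA_k\bar m^n_k\to0 .
\end{equation}
Then a subsequence converges a.e.\ to a solution of the generalized Cauchy problem. Its data and its pressure $p(\rho_*)$ are the weak-$*$ limits of $U_k^n(0,\cdot)$ and $p(r^n)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:LPS}, we may assume that $U_k^n\to U_k$ a.e.\ and that $(r^n,\bar U_k^n)$ generates a Young measure $\nu_{k,t}$. The $U_k$ are entropy solutions, and the weak formulation identifies their initial data. Define $\rho_*(t)$ by $p(\rho_*(t))=\langle\nu_{k,t},p(r)\rangle$, which does not depend on $k$. By Propositions \ref{prop:layer} and \ref{prop:passive},
\[
\Gamma_k(t):=\langle\nu_{k,t},i(r)m\rangle-i(\rho_*(t))\bar m_k(t)\ge0\quad\text{for a.e. }t .
\]
From \eqref{eq:approx} and L1 we get CP2 and $\sum_kA_k\Gamma_k=0$. So every $\Gamma_k$ vanishes, and the equality case of Proposition \ref{prop:passive} gives CP1.
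\end{proof}

\subsection{A junction with positive volume}
We approximate the junction by a tank of volume $\epsilon$.

\begin{proposition}\label{prop:tank}
Let $\hat U_k$ take values in $D_M$ and let $\epsilon>0$. There are entropy solutions $U_k$ with values in $D_M$ and data $\hat U_k$, and a Lipschitz function $r\ge0$, such that for a.e.\ $t>0$
\[
\bar U_k(t)\in\V(r(t))\ \text{ for all }k,\qquad\epsilon\,\dot r=-\sum_kA_k\bar m_k .
\]
\end{proposition}

\begin{proof}
We use Godunov's scheme. The compactness argument follows \cite{DCL}.

\step1 Take cells $I_j=(jh,(j+1)h)$, $j\ge0$, and times $t_l=l\Delta t$. Here $\Delta t=h/(2M)$ is so small that $M\Delta t\sum_kA_k\le\epsilon$. At each time $t_l$ we replace $U_k^h$ by its cell averages and solve the Riemann problems at the interfaces. At $x=0$ we use the left state $(r_l,0)$. Let $U_{k,l}\in\V(r_l)$ be the resulting value at $x=0+$. We set $r_0=0$ and
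\[
r_{l+1}=r_l-\frac{\Delta t}\epsilon\sum_kA_km_{k,l}.
\]
Let $c(r_M)=\theta M$. Then $r_M$ is the largest density in $D_M$, and $(r,0)\in D_M$ for $0\le r\le r_M$. Assume that $r_l\in[0,r_M]$ and that the cell values lie in $D_M$. Then all Riemann solutions and their averages lie in $D_M$. The mean density of the $k$-th boundary Riemann solution over $-M<x/t<0$ is $r_l-m_{k,l}/M$, so this number lies in $[0,r_M]$. Now $r_{l+1}$ is a convex combination of these numbers and $r_l$. By induction, the bounds hold for all $l$.

\step2 Let $S$ be convex. Then $\partial_t\eta_S(U_k^h)+\partial_xG_S(U_k^h)=-\mu^h_S+E_S^h$ with the following terms. Write $[\,\cdot\,]_l$ for the jump at time $t_l$. The measure $\mu_S^h\ge0$ consists of the dissipation on shocks and of the masses $-\int_{I_j}[\eta_S(U_k^h)]_l\dd x$ at the points $(t_l,jh)$. The remainder is
\[
E^h_S(\varphi)=\sum_{l,j}\int_{I_j}[\eta_S(U^h_k)]_l\,\big(\varphi(t_l,x)-\varphi(t_l,jh)\big)\dd x .
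\]
Summing the entropy balance over cells shows that $\mu_S^h$ is bounded on bounded sets. By \eqref{eq:rel}, we have $|U-V|^3\le C\eta(U|V)$ on $D_M$. So the bound for the energy gives $\sum_l\int|[U_k^h]_l|^3\dd x\le C$ locally. By H\"older's inequality, $\sum_l\int|[U_k^h]_l|\dd x\le Ch^{-2/3}$. Hence $|E_S^h(\varphi)|\le Ch^{1/12}\|\varphi\|_{C^{3/4}}$, and $E_S^h\to0$ in $W^{-1,8/7}_\loc$.

\step3 By Proposition \ref{prop:LPS}, a subsequence of $U_k^h$ converges a.e.\ to an entropy solution $U_k$ with datum $\hat U_k$. We may assume that the step functions with values $r_l$ converge locally uniformly to a Lipschitz function $r$, and that the boundary values generate Young measures $\nu_{k,t}$ on $\{r(t)\}\times\V(r(t))$. For test functions $\varphi\ge0$ supported in $t>0$, Step 2 gives
\[
\iint\big(\eta_S(U_k)\partial_t\varphi+G_S(U_k)\partial_x\varphi\big)\dd x\dd t+\int\varphi(t,0)\langle\nu_{k,t},G_S\rangle\dd t\ge0 .
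\]
We compare this with \eqref{eq:green} and let the support of $\varphi$ shrink to $x=0$. This yields $\langle\nu_{k,t},G_S\rangle\ge G_S(\bar U_k(t))$, which implies L1. Thus $\epsilon\dot r=-\sum_kA_k\bar m_k$. The last claim of Proposition \ref{prop:passive} gives $\bar U_k(t)\in\V(r(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), take the solutions of Proposition \ref{prop:tank} with $\epsilon=1/n$. The functions $r^n$ are uniformly bounded. The two expressions in \eqref{eq:approx} are the time derivatives of $-r^n/n$ and $-e(r^n)/n$, so they tend to zero. Proposition \ref{prop:closed} gives the solution.

For (ii), note that by CP2 some pipeline has $\bar m_k(t)\ge0$. Then $\rho_*(t)=R(\bar U_k(t))$ by Lemma \ref{lem:V}. So the artificial density of a solution is unique and measurable, and Proposition \ref{prop:closed} applies.
\end{proof}

\subsection{Dissipation and weak--strong uniqueness}
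The inequalities for the traces in \cite[Section 6]{HHW} follow from CP1 and CP2 at a fixed time. They therefore hold for large data.

\begin{corollary}
Every solution satisfies $\sum_kA_kG_S(\bar U_k(t))\le0$ for a.e.\ $t$ and all even convex $S$. In particular, the junction does not produce energy.
\end{corollary}

Relative energy estimates on networks are known for subsonic flow with an energy conserving coupling \cite{EG}. Proposition \ref{prop:key} gives such an estimate for the artificial density condition, with no restriction on the weak solution.

\begin{corollary}[Weak--strong uniqueness]\label{cor:ws}
Let $(V_k)$ be a solution which is Lipschitz on $[0,T]\times[0,\infty)$, stays away from vacuum, and satisfies $\lambda_2(V_k(t,0))\ge0$. For every solution $(U_k)$ there are $C,\Lambda>0$ such that, for $t\le T$ and $L>0$,
\[
\sum_kA_k\int_0^L\eta(U_k|V_k)(t,x)\dd x\le\mathrm e^{Ct}\sum_kA_k\int_0^{L+\Lambda t}\eta(\hat U_k|\hat V_k)\dd x .
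\]
\end{corollary}

\begin{proof}
In each pipeline, the relative entropy computation of Dafermos and DiPerna \cite{Da,DiP} gives
\[
\partial_t\eta(U|V)+\partial_xG(U|V)\le-\partial_xv\,\big(\rho(u-v)^2+(\gamma-1)e(\rho|\rho_V)\big)\le C\eta(U|V),
\]
and $|G(U|V)|\le\Lambda\eta(U|V)$. The artificial density $s(t)$ of $(V_k)$ is positive, and $V_k(t,0)\in\V_0(s(t))$. Summing \eqref{eq:key} and using CP2 for both solutions yields $\sum_kA_kG(\bar U_k|\bar V_k)\le0$. We integrate over trapezoids and apply Gronwall's lemma.
\end{proof}

\section{Conclusion}\label{sec:concl}
The artificial density coupling condition admits global solutions for all bounded data and all $1<\gamma<3$. None of the assumptions of small variation, subsonic flow or positive density is needed for existence, and the condition does not have to be weakened. The reason is the inequality \eqref{eq:key}, which rules out any effect of boundary oscillations on the coupling.

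Two questions are not settled here. The first is uniqueness for large data, which to our knowledge is open even without a junction. The second is the relaxation limit of the kinetic model in \cite{HHW}. Our approximations have boundary values in $\V(r)$, and kinetic boundary layers need not have this property.

\end{document}
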